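\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\frechet}{Fr\'echet}
\newcommand{\FD}{D_{\mathcal F}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\itm}{\operatorname{item}}
\newcommand{\chk}{\operatorname{check}}
\newcommand{\at}{\texttt{@}}
\newcommand{\hash}{\texttt{\#}}
\newcommand{\stopl}{\texttt{\$}}

\title{Tight Bounds for the Discrete \frechet{} Distance\\ to a Straight Path in Any Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

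\begin{document}
\maketitle

\begin{abstract}
The \frechet{} distance compares two trajectories while respecting the order in which they visit their locations. Driemel, van der Hoog and Rotenberg used distance oracles to $(1+\eps)$-approximate the discrete \frechet{} distance between a $\kappa$-straight path $P$ and a walk $Q$ in a planar graph $G$ in near-linear time. We show that neither planarity nor an oracle is needed. In \emph{every} weighted undirected graph, a $(1+\eps)$-approximation can be computed deterministically in $O(\frac{\kappa}{\eps}(|G|+|Q|))$ time. For constant $\kappa$ and $\eps$ this is linear, which is new even for planar graphs. For planar graphs we also obtain $\Ot(|G|+\frac{\kappa}{\eps}|Q|)$ time. Both algorithms handle the strong and the weak distance.

For the strong distance, we show that both bounds are conditionally optimal up to subpolynomial factors. The term $\frac{\kappa}{\eps}|Q|$ is necessary in planar graphs, already for $\kappa=1$ and already for $\eps=0.01$, under a hypothesis on Boolean formulas that is implied by the Orthogonal Vectors Hypothesis. The term $\frac{\kappa}{\eps}|G|$ is necessary in general graphs, even for short walks, under the standard hypothesis on detecting directed cycles.
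\end{abstract}

\section{Introduction}

The \frechet{} distance measures how much two curves resemble each other. A person follows one curve and a dog follows the other, neither may turn back, and we ask for the shortest leash with which both can finish. In the \emph{discrete} variant they hop from vertex to vertex, and in the \emph{weak} variant they are allowed to turn back. Alt and Godau~\cite{AG} began the algorithmic study of this measure. For curves with $n$ and $m$ vertices, the dynamic program of Eiter and Mannila~\cite{EM} finds the discrete distance with $O(nm)$ distance evaluations. Later exact algorithms save only logarithmic factors; see Chan and Hair~\cite{CH}.

\paragraph{Conditional lower bounds.}
Bringmann~\cite{Bri} ruled out strongly subquadratic algorithms under the Strong Exponential Time Hypothesis (SETH), and his reduction also works from the Orthogonal Vectors Hypothesis (OVH). Buchin, Ophelders and Speckmann~\cite{BOS} extended this to approximation factors below $3$. Abboud and Bringmann~\cite{AB} reduced satisfiability of general Boolean formulas to the exact \frechet{} distance in the plane. Such weaker assumptions have gained importance, because a refutation of SETH was announced in October 2026, while OVH remains open (see the account in~\cite{Chu}).

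\paragraph{Getting around the lower bounds.}
One option is to accept a larger approximation factor. Cheng, Huang and Zhang~\cite{CHZ} reached a constant factor in strongly subquadratic time, van der Horst and Ophelders~\cite{HO} reached $3+\eps$, and Huang, Wang and Zhang~\cite{HWZ} reached a large constant in $O(n^{1+\eps})$ time. The other option is to restrict the input, for instance to $\kappa$-straight~\cite{AKW} or $c$-packed~\cite{DHW} curves. In Euclidean space, Blank, Driemel, Har-Peled and Richter~\cite{BDHR} give a linear-time $(1+\eps)$-approximation for two $c$-packed curves, and Conradi, van der Hoog, van der Horst and Ophelders~\cite{CHHO} give a near-linear one when only one curve is $c$-packed.

\paragraph{The \frechet{} distance in graphs.}
Driemel, van der Hoog and Rotenberg~\cite{DHR} introduced the discrete \frechet{} distance under the shortest path metric of a graph. Their main theorem concerns a $\kappa$-straight path with $n$ vertices and a walk with $m$ vertices in a planar graph with $N$ vertices. It decides the distance up to a factor $(1+\alpha)(1+\alpha+\beta)$ in $O(\frac{N\log N}{\alpha}+n+\frac{\kappa m}{\alpha\beta})$ time.\footnote{We refer to the arXiv version of January 2022. For the factor $1+\eps$ it states the bound $O(N\log N/\sqrt\eps+n+\kappa m/\eps)$. That factor forces $\alpha,\beta\le\eps$, so the bound that follows from the theorem is $O(N\log N/\eps+n+\kappa m/\eps^2)$.} They also prove that, without straightness, a $1.01$-approximation is OVH-hard. Van der Hoog, van der Horst, Rotenberg and Wulf~\cite{HHRW} raised this factor to $1.25$, for unweighted planar graphs.

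Van der Hoog, Rotenberg and Wong~\cite{HRW} obtain a $(1+\eps)$-approximation with $\Ot(\kappa m/\eps)$ queries to any $(1+O(\eps))$-stretch distance oracle, and they also handle $c$-packed curves. With the recent exact oracle of Mozes and Prigan~\cite{MP}, this gives $N^{1+o(1)}+\Ot(\kappa m/\eps)$ time in planar graphs. The bounds that~\cite{HRW} lists for general graphs presuppose such an oracle of size near-linear in $N$. General graphs have none, since any stretch below $3$ requires $\Omega(N^2)$ bits~\cite{TZ}. To our knowledge, no near-linear $(1+\eps)$-approximation was known for general graphs, even when one input is a shortest path. Nor was it known whether the factor $\kappa/\eps$ is necessary in graphs.

\paragraph{Contribution and organisation.}
Section~\ref{sec:prelim} fixes notation and states our hardness assumptions. Section~\ref{sec:rough} computes a $(4\kappa+1)$-approximation from a single Voronoi diagram. Section~\ref{sec:main} proves our main result, Theorem~\ref{thm:main}: in any graph with $M$ edges, a $(1+\eps)$-approximation takes
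\[
O\!\left(\frac{\kappa}{\eps}\,(M+m)\right)
\]
time. The idea is to cut $P$ into short blocks and to colour them periodically. Blocks of equal colour are far apart, so one Voronoi diagram per colour reveals every distance that matters. Appendix~\ref{app:packed} gives a version for $c$-packed walks.

One would like the factor $\kappa/\eps$ to multiply only $m$, or to be smaller. The remaining sections determine when this is possible. Section~\ref{sec:planar} achieves $\Ot(N+\kappa m/\eps)$ time in planar graphs, which replaces the term $N^{1+o(1)}$ above by $\Ot(N)$. Section~\ref{sec:lower} shows that $\kappa m/\eps$ is conditionally optimal in planar graphs. It also shows that the exact distance between two \emph{shortest} paths in a planar graph needs essentially quadratic time. Section~\ref{sec:general} shows that the planar bound conditionally fails in general graphs, where the term $\kappa M/\eps$ is needed. It ends with an unconditional bound of $\Omega(\kappa m/\eps)$ queries for algorithms that rely on an oracle alone.

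\section{Preliminaries}\label{sec:prelim}

Let $G$ be a connected undirected graph with $N$ vertices and $M$ edges. As in~\cite{DHR}, weights are positive integers of $O(\log N)$ bits, and we work on a word RAM. We write $d(u,v)$ for the shortest path distance, and $d(u,S)=\min_{v\in S}d(u,v)$. The inputs are a path $P=(p_1,\dots,p_n)$ and a walk $Q=(q_1,\dots,q_m)$. A path repeats no vertex, so $n\le M+1$. The notation $\Ot$ hides factors polylogarithmic in $N$.

\paragraph{Discrete \frechet{} distance.}
A \emph{lattice walk} in $[n]\times[m]$ leads from $(1,1)$ to $(n,m)$ by steps that change each coordinate by at most one. It is \emph{monotone} if no coordinate ever decreases. We call $i$ the column and $j$ the row of the cell $(i,j)$. The cost of a lattice walk is the largest $d(p_i,q_j)$ over its cells. The strong distance $\FD(P,Q)$ is the least cost of a monotone lattice walk, and the weak distance is the least cost of any lattice walk.

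In Sections~\ref{sec:rough}--\ref{sec:planar} and Appendix~\ref{app:packed}, $D$ denotes either of the two distances, and lattice walks are understood to be monotone in the strong case. An $\alpha$-approximation is a number in $[D,\alpha D]$.

\paragraph{$\kappa$-straight paths.}
Let $\lambda_i$ be the length of $P$ from $p_1$ to $p_i$. The path $P$ is \emph{$\kappa$-straight} if $|\lambda_i-\lambda_{i'}|\le\kappa\, d(p_i,p_{i'})$ for all $i,i'$. Thus $\kappa=1$ means that $P$ is a shortest path. The values $\kappa\ge1$ and $0<\eps\le1$ are part of the input. Since all lengths are polynomially bounded integers, we may assume that $\kappa$ and $1/\eps$ are polynomial in $N$.

\paragraph{Voronoi diagrams.}
The \emph{Voronoi diagram} of a vertex set $S$ stores, for every vertex $v$, the distance $d(v,S)$ and a vertex of $S$ that attains it. It can be computed in $O(M)$ time. Join a new source to $S$ by unit edges, run Thorup's deterministic linear-time shortest path algorithm for undirected graphs with positive integer weights~\cite{Tho99}, and pass the sites down the shortest path tree.

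\paragraph{Hardness assumptions.}
In the \emph{Formula-Pair} problem~\cite{AB} we are given a formula $\varphi$ with binary $\wedge$ and $\vee$ gates and $s$ leaves, each a literal. Its variables form two groups, and we are given a list $A$ of assignments to the first group and a list $B$ of assignments to the second. We must decide whether some pair $(a,b)\in A\times B$ satisfies $\varphi$.

\begin{definition}
The \emph{Formula-Pair Hypothesis} says that there is no $\delta>0$ for which instances with $|A|=|B|=\nu$ can be solved in $\nu^{2-\delta}s^{O(1)}$ time.
\end{definition}

Orthogonality in dimension $r$ is a formula with $2r$ leaves, so OVH implies this hypothesis. If the hypothesis fails, then satisfiability of formulas with $v$ variables can also be decided in $2^{(1-\delta/2)v}s^{O(1)}$ time, by listing the assignments to each half of the variables.

\begin{definition}[\cite{AHRVW}]
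The \emph{Cycle Hypothesis} says that for every $\delta>0$ there is an $\ell$ such that cycles of length $\ell$ in directed graphs with $M$ edges cannot be detected in $O(M^{2-\delta})$ time.
\end{definition}

\section{A $(4\kappa+1)$-approximation in linear time}\label{sec:rough}

We begin with a rough estimate, obtained by projecting $Q$ onto $P$. Let $p_{\pi(j)}$ be a vertex of $P$ nearest to $q_j$. Put $t_j=\lambda_{\pi(j)}$ and $h=\max_j d(q_j,P)$. For $j<m$, let $g_j$ be the length of the subpath of $P$ between $p_{\pi(j)}$ and $p_{\pi(j+1)}$, minus the weight of its heaviest edge. If the subpath has no edge, then $g_j=0$. Define
\[
\Lambda=\max\Big\{\,t_1,\ \ \lambda_n-t_m,\ \ \max_{j<m}g_j,\ \ \max_{j<j'}\,(t_j-t_{j'})\,\Big\},
\]
where the last term is omitted for the weak distance.

\begin{lemma}\label{lem:roughlow}
We have $h\le D$ and $\Lambda\le4\kappa D$.
\end{lemma}

\begin{proof}
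Fix a lattice walk $F$ of cost $D$. It visits every row, so $h\le D$. For $(i,j)\in F$, the route through $q_j$ gives $d(p_i,p_{\pi(j)})\le2D$, and therefore
\begin{equation}\label{eq:proj}
|\lambda_i-t_j|\le2\kappa D .
\end{equation}
Applied to $(1,1)$ and $(n,m)$, this bounds the first two terms of $\Lambda$.

For the third term, $F$ has a step between cells $(i,j)$ and $(i',j+1)$ with $|i-i'|\le1$. The interval between $t_j$ and $t_{j+1}$ is covered by the intervals from $t_j$ to $\lambda_i$, from $\lambda_i$ to $\lambda_{i'}$, and from $\lambda_{i'}$ to $t_{j+1}$. The outer two have total length at most $4\kappa D$ by~\eqref{eq:proj}. The middle one is either an edge of the subpath that defines $g_j$, or meets that subpath in at most a point. Hence $g_j\le4\kappa D$.

Finally, if $F$ is monotone and $j<j'$, then $F$ contains cells $(i,j)$ and $(i',j')$ with $i\le i'$. Now~\eqref{eq:proj} gives $t_j-t_{j'}\le4\kappa D$.
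\end{proof}

\begin{lemma}\label{lem:roughup}
We have $D\le h+\Lambda$.
\end{lemma}

\begin{proof}
It suffices to find a lattice walk whose cells all satisfy $|\lambda_i-t_j|\le\Lambda$. Define a route $R_j$ from $(\pi(j),j)$ to $(\pi(j+1),j+1)$. If $\pi(j)=\pi(j+1)$, it is one vertical step. Otherwise it follows row $j$ up to the heaviest edge of the subpath, crosses that edge by a diagonal step, and continues in row $j+1$. All its cells satisfy the bound, because $g_j\le\Lambda$. For the weak distance, we follow row $1$ to column $\pi(1)$, then take $R_1,\dots,R_{m-1}$, and follow row $m$ to column $n$.

For the strong distance, let $\hat\pi(j)=\max\{\pi(1),\dots,\pi(j)\}$. The cells $(\hat\pi(j),j)$ satisfy the bound by the last term of $\Lambda$, and we connect them in order. If $\hat\pi(j+1)=\hat\pi(j)$, we step vertically. Otherwise $\pi(j)\le\hat\pi(j)<\pi(j+1)=\hat\pi(j+1)$. Then $R_j$ is monotone and visits column $\hat\pi(j)$ in row $j$ or $j+1$. We join it there, by a vertical step if necessary. We start and finish as before, using $\hat\pi(m)\ge\pi(m)$.
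\end{proof}

\begin{theorem}\label{thm:rough}
Let $P$ be a $\kappa$-straight path and $Q$ a walk in any graph $G$. A $(4\kappa+1)$-approximation of $D$ can be computed in $O(M+m)$ time.
\end{theorem}

\begin{proof}
We output $h+\Lambda$, which is correct by Lemmas~\ref{lem:roughlow} and~\ref{lem:roughup}. The Voronoi diagram of $P$ gives $\pi$ and $h$. Each $g_j$ needs one range-maximum query on the edge weights of $P$, which takes constant time after linear preprocessing~\cite{BF}. The last term of $\Lambda$ is found by a scan.
\end{proof}

\section{A $(1+\eps)$-approximation in any graph}\label{sec:main}

Like~\cite{DHW,DHR}, we simplify $P$ and observe that each $q_j$ is near only a short window of the result. The new ingredient is the way we obtain the distances in these windows.

\paragraph{Blocks.}
Given $\mu>0$, we partition $P$ greedily into \emph{blocks} $B_1,\dots,B_t$. A block starts at the first unused vertex $p_a$ and contains all $p_i$ with $\lambda_a\le\lambda_i\le\lambda_a+\mu$. Two vertices of one block are at distance at most $\mu$. The first vertices of consecutive blocks are more than $\mu$ apart along $P$.

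\begin{definition}
A \emph{$(\mu,\rho)$-table with error $\xi$} is a map $T\colon[t]\times[m]\to[0,\infty]$ such that $T(b,j)\ge d(q_j,B_b)$ always, and $T(b,j)\le d(q_j,B_b)+\xi$ whenever $d(q_j,B_b)\le\rho$. Its \emph{value} $\val(T)$ is the minimum, over lattice walks in $[t]\times[m]$, of the largest entry visited. The \emph{exact table} has the entry $d(q_j,B_b)$ if this is at most $\rho$, and $\infty$ otherwise.
\end{definition}

\begin{lemma}\label{lem:table}
Every such table satisfies $D\le\val(T)+\mu$. If $D\le\rho$, then $\val(T)\le D+\xi$. Given the $K$ finite entries of $T$, sorted within each row, we can compute $\val(T)$ in $O(K+m)$ time.
\end{lemma}

\begin{proof}
Take an optimal lattice walk for $T$. For each of its cells $(b,j)$, every vertex of $B_b$ is within $\val(T)+\mu$ of $q_j$. We lift the walk to $[n]\times[m]$. Vertical steps keep the current vertex of $P$. Before a step to the next block, and at the very end, we move along the current row to the last vertex of the current block. Before a step to the previous block, we move to the first vertex instead. This preserves monotonicity and proves the first claim.

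For the second claim, take a lattice walk of cost $D\le\rho$ and replace each column by the index of its block. The result visits only entries that are at most $D+\xi$.

Merging consecutive rows gives the adjacency graph of the finite cells, which has size $O(K)$. The value is that of a bottleneck path in this graph. In the strong case the graph is acyclic and we use dynamic programming. In the weak case it is undirected and we use Camerini's linear-time method~\cite{Cam}.
\end{proof}

\begin{lemma}\label{lem:window}
Let $k=\lfloor2\kappa\rho/\mu\rfloor+2$. If $B_b$ and $B_{b'}$ are both within distance $\rho$ of some vertex, then $|b-b'|<k$.
\end{lemma}

\begin{proof}
Say $b<b'$. There are $x\in B_b$ and $y\in B_{b'}$ with $d(x,y)\le2\rho$, so the subpath from $x$ to $y$ has length at most $2\kappa\rho$. It contains the first vertices of $B_{b+1},\dots,B_{b'}$, so its length is at least $(b'-b-1)\mu$.
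\end{proof}

\begin{lemma}\label{lem:colour}
The exact $(\mu,\rho)$-table and its value can be computed in $O((1+\kappa\rho/\mu)(M+m))$ time.
\end{lemma}

\begin{proof}
Give block $B_b$ the colour $b\bmod k$. For each colour, compute the Voronoi diagram of the union of its blocks, and look up $q_1,\dots,q_m$. If $d(q_j,B_b)\le\rho$, then by Lemma~\ref{lem:window} every other block of that colour is further than $\rho$ from $q_j$. So the diagram reports a vertex of $B_b$ and the exact distance $d(q_j,B_b)$. We thus find all finite entries, at most $k$ per row, in $O(k(M+m))$ time.

The block indices found for one row differ by less than $k$, so their sorted order is a cyclic shift of their order by colour. Lemma~\ref{lem:table} now gives the value.
\end{proof}

\paragraph{From deciding to approximating.}
By Lemma~\ref{lem:table}, the exact table is a test. If its value is infinite, then $D>\rho$, and otherwise $D\le\rho+\mu$. A binary search would cost a non-constant factor. We avoid this by using coarse, and hence cheap, tests while the search interval is large. Such schedules are known from the restricted shortest path problem~\cite{ESZ}.

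\begin{theorem}\label{thm:main}
Let $G$ be any weighted undirected graph with $M$ edges, let $P$ be a $\kappa$-straight path, let $Q$ be a walk with $m$ vertices, and let $0<\eps\le1$. A $(1+\eps)$-approximation of the strong or weak discrete \frechet{} distance between $P$ and $Q$ can be computed deterministically in $O(\frac{\kappa}{\eps}(M+m))$ time.
\end{theorem}

\begin{proof}
Let $U$ be the estimate of Theorem~\ref{thm:rough}. If $U=0$ we are done. Otherwise set $r=\lceil\log_2(4\kappa+1)\rceil$ and $L=U/2^r$. We maintain the invariant $L\le D\le2^rL$.

While $r\ge4$, let $a=\lfloor r/4\rfloor\ge1$ and run the test with $\rho=2^aL$ and $\mu=2^{r-a-1}L\ge\rho$. If it reports $D>\rho$, we replace $L$ by $\rho$. Otherwise $D\le\rho+\mu\le2^{r-a}L$ and we keep $L$. In both cases we can replace $r$ by $r-a$.

In this round $\rho/\mu\le2^{1-r/2}$. Since $2^r\le10\kappa$, Lemma~\ref{lem:colour} bounds its time by $O(\kappa\,2^{-r/2}(M+m))$. The integer $r$ decreases strictly, so all rounds together take $O(\kappa(M+m))$ time.

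Now $L\le D\le8L$. We compute the exact table $T$ for $\rho=8L$ and $\mu=\eps L$, in $O(\frac\kappa\eps(M+m))$ time. By Lemma~\ref{lem:table},
\[
D\le\val(T)+\mu\le D+\eps L\le(1+\eps)D.\qedhere
\]
\end{proof}

\section{A $(1+\eps)$-approximation in planar graphs}\label{sec:planar}

In a planar graph we can remove the factor $\kappa/\eps$ from the term for the graph size. Each row of a table asks for distances from one source to many targets. We answer these together, by combining the shortest path separators of Thorup~\cite{Tho04} and Klein~\cite{Kle02} with the following tool. Part (a) is due to Klein~\cite{Kle05}. Part (b) is the Voronoi construction of Boneh, Golan, Mozes, Prigan and Weimann~\cite{BGMPW}, together with the point location method of~\cite{GMWW}.

\begin{theorem}[\cite{Kle05,GMWW,BGMPW}]\label{thm:tool}
An undirected weighted plane graph $H$ with a face $f$ can be preprocessed in $\Ot(|H|)$ time so that the following holds.
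\begin{enumerate}
\item[(a)] The distance from any vertex of $f$ to any vertex of $H$ can be reported in $\Ot(1)$ time.
\item[(b)] Given weights $\omega\ge0$ on the vertices of $f$, we can build in $\Ot(|f|)$ time a structure that reports $\min_{x\in f}(\omega(x)+d_H(x,u))$ for any vertex $u$ in $\Ot(1)$ time.
\end{enumerate}
\end{theorem}

The next lemma is essentially from~\cite{Tho04}. We include its proof in the form that we need.

\begin{lemma}\label{lem:cover}
Given a planar graph $G$ and $\rho>0$, we can compute in $\Ot(N)$ time a family of pairs $(H,S)$ with three properties. Each $H$ is a connected induced subgraph, and $S\subseteq H$ is a shortest path of $G$ of length at most $2\rho$. Each vertex lies in $H$ for $O(\log N)$ pairs. Each path of length at most $\rho$ lies in $H$ and meets $S$ for some pair.
\end{lemma}

\begin{proof}
Fix a shortest path tree, call the distance from its root the depth, and give the root a dummy parent. Band $i\ge0$ consists of the vertices with depth in $[i\rho,(i+2)\rho)$. A vertex lies in at most two bands, and a path of length at most $\rho$ lies within one band.

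We decompose each band recursively. Let $Z$ consist of the dummy, the vertices of depth below $i\rho$, and the vertices removed from this band so far. We keep $Z$ closed under taking parents, so it is connected. Let $H$ be a component of what remains of the band. Every vertex of $H$ has its parent in $H$ or in $Z$. So $H$, together with a single vertex for $Z$ and the tree edges to it, is a minor of $G$ plus the dummy, and it inherits a spanning tree.

By Lipton and Tarjan~\cite{LT}, we find in linear time two root paths whose removal leaves components with at most two thirds of the vertices of $H$. Their parts $S_1,S_2$ in $H$ descend in the tree, so they are shortest paths of length at most $2\rho$. We output $(H,S_1)$ and $(H,S_2)$, remove both paths, and recurse. The recursion has depth $O(\log N)$. A path inside the band meets $S_1$ or $S_2$ for the last component $H$ that contains it.
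\end{proof}

\begin{lemma}\label{lem:many}
Given a planar graph $G$ and $0<\mu\le\rho$, we can build in $\Ot(N)$ time a structure for the following queries. For a source $q$ and $k$ targets $u$, it returns in $\Ot(\rho/\mu+k)$ time estimates $\tilde d(q,u)\ge d(q,u)$, with $\tilde d(q,u)\le d(q,u)+2\mu$ whenever $d(q,u)\le\rho$.
\end{lemma}

\begin{proof}
For each pair $(H,S)$ of Lemma~\ref{lem:cover}, choose $O(\rho/\mu)$ \emph{portals} on $S$ such that every vertex of $S$ is within $\mu$ of a portal along $S$. If there are at most two portals, we simply store their distances to all of $H$.

Otherwise we cut $H$ open along $S$. This doubles the edges and inner vertices of $S$ and creates a new face. Inside that face we join consecutive copies of portals by edges too heavy to be used by any shortest path. This gives a face $f$ whose vertices are exactly the copies of portals. We apply Theorem~\ref{thm:tool} to the cut graph and $f$.

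Since $S$ is a shortest path, a shortest path in $H$ from a portal $x$ to a vertex $u$ can be chosen to follow $S$ and then leave it for good. So $d_H(x,u)$ is the least distance in the cut graph between a copy of $x$ and a copy of $u$.

For a query, we consider the $O(\log N)$ pairs with $q\in H$. Using (a), we give each copy of a portal $x$ the weight $d_H(q,x)$. Using (b), we obtain $\min_x(d_H(q,x)+d_H(x,u))$ for each target $u\in H$. We return the minimum over all pairs, or $\infty$ if no pair applies. A finite estimate is the length of a walk in $G$. If $d(q,u)\le\rho$, then a shortest path lies in some $H$ and meets $S$, and the detour to a nearest portal costs at most $2\mu$.
\end{proof}

\begin{theorem}\label{thm:planar}
Let $G$ be a planar graph with $N$ vertices, $P$ a $\kappa$-straight path, and $Q$ a walk with $m$ vertices. A $(1+\eps)$-approximation of the strong or weak discrete \frechet{} distance between $P$ and $Q$ can be computed in $\Ot(N+\frac\kappa\eps m)$ time.
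\end{theorem}

\begin{proof}
Let $\mu\le\rho$. If any block is within $\rho$ of $q_j$, then so is the block of $p_{\pi(j)}$. By Lemma~\ref{lem:window}, only the $O(\kappa\rho/\mu)$ blocks around the latter need finite entries in row $j$. For each of them we enter the estimate from $q_j$ to its first vertex, using Lemma~\ref{lem:many} with radius $\rho+\mu$. This gives a $(\mu,\rho)$-table $T$ with error $3\mu$ in $\Ot(N+m\kappa\rho/\mu)$ time. By Lemma~\ref{lem:table}, the number $\val(T)+\mu$ is at least $D$, and it is at most $D+4\mu$ if $D\le\rho$.

Let $U>0$ be the estimate of Theorem~\ref{thm:rough}. Start with $\rho=U/(4\kappa+1)\le D$, use $\mu=\rho$, and double $\rho$ until $\val(T)+\mu\le5\rho$. Every failure shows $D>\rho$. After $O(\log(2\kappa))$ rounds we therefore have a value $\rho_0$ with $\rho_0/2\le D\le5\rho_0$. A last table with $\rho=5\rho_0$ and $\mu=\eps\rho_0/8$ gives the approximation.
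\end{proof}

\section{A conditional lower bound in planar graphs}\label{sec:lower}

From now on we consider the strong distance. We first turn a Formula-Pair instance into a game on two strings over a constant alphabet. We then realise the game by two paths and two additional vertices. The way in which one string waits while the other selects a gadget follows Bringmann~\cite{Bri} and~\cite{DHR}.

\paragraph{Tapes and programs.}
A \emph{tape} is a string $X$ over the six letters $\at,\hash,0,1,\bullet,\stopl$. A \emph{program} is a string $Y$ over the eight letters $\mathsf S,\mathsf E,\mathsf O,\mathsf K,\mathsf Z,0,1,\bullet$. Each string has a head. The move $\to$ advances the tape head, and the move $\uparrow$ advances the program head. Table~\ref{tab:moves} lists the moves permitted by the two current letters. A \emph{run} is a sequence of permitted moves that takes both heads from their first letters to their last letters.

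\begin{table}[h]
\centering
\begin{tabular}{l|ccccc}
program $\backslash$ tape & $\at$ & $\hash$ & bit & $\bullet$ & $\stopl$\\ \hline
$\mathsf S$ (seek) & $\to\ \uparrow$ & $\to\ \uparrow$ & $\to$ & $\to$ & \\
$\mathsf E$ (enter) & $\uparrow$ & $\to$ & $\uparrow$ & & \\
bit & $\uparrow$ & & $\to^{*}$ & $\uparrow$ & \\
$\bullet$ & $\uparrow$ & $\uparrow$ & $\uparrow$ & $\to$ & \\
$\mathsf O$ (option) & $\uparrow$ & $\to\ \uparrow$ & $\uparrow$ & & \\
$\mathsf K$ (skip) & $\uparrow$ & $\uparrow$ & $\to$ & $\to$ & \\
$\mathsf Z$ (exit) & $\uparrow$ & $\to$ & $\to$ & $\to$ & $\to$
\end{tabular}
\caption{Permitted moves. The starred move is forbidden when both bits are $1$.}\label{tab:moves}
\end{table}

For Boolean vectors $u,w$ of a common dimension $r\ge1$, define
\[
\itm(u)=\hash\,u[1]\bullet u[2]\bullet\cdots u[r]\,\bullet
\qquad\text{and}\qquad
\chk(w)=\mathsf E\,w[1]\bullet w[2]\bullet\cdots w[r]\,\bullet .
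\]
Our tapes consist of $\at$, a sequence of items, and $\hash\,\stopl\,\at$. Our programs are concatenations of words $\mathsf S\,Y'\,\mathsf Z$, where the \emph{routine} $Y'$ is a sequence of checks separated by $\mathsf{OK}$.

\begin{lemma}\label{lem:runs}
For such tapes and programs the following holds.
\begin{enumerate}
\item[(i)] From the starts of $\itm(u)$ and $\chk(w)$, all moves are forced. They reach the next $\hash$ and the letter after $\chk(w)$ if $u$ and $w$ are orthogonal. Otherwise they get stuck.
\item[(ii)] From the start of an item and of $\mathsf{OK}$, the program passes $\mathsf{OK}$ in exactly two ways: the tape stays in place, or it skips this one item.
\item[(iii)] A run exists if and only if some routine can be executed to its end, starting at some item.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write positions as (tape letter, program letter). The first two moves lead to $(u[1],w[1])$. Unless $u[x]=w[x]=1$, the position $(u[x],w[x])$ is followed by $(\bullet,w[x])$, $(\bullet,\bullet)$, $(u[x+1],\bullet)$ and $(u[x+1],w[x+1])$. After the last coordinate, the tape reaches $\hash$ instead and the program leaves the check.

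For (ii), choosing $\uparrow$ at $(\hash,\mathsf O)$ forces another $\uparrow$. Choosing $\to$ forces $\uparrow$, then $\to$ up to the next $\hash$, and then $\uparrow$.

For (iii), the tape can leave the first $\at$ only while the program reads $\mathsf S$. As $\mathsf S$ cannot pass $\stopl$, the program then leaves this $\mathsf S$ at some $\hash$. That $\hash$ starts an item, because at the final $\hash$ the letter $\mathsf E$ gets stuck. The run must now execute the routine to its end. Conversely, the program can advance to any $\mathsf S$ while the tape waits at the first $\at$, and $\mathsf S$ can seek any item. After the routine, $\mathsf Z$ takes the tape to the last $\at$, where the program can finish.
\end{proof}

\paragraph{From formulas to boards.}
A \emph{board} is a square array whose cells are labelled true, false, or with a literal. An assignment \emph{solves} it if a path of true cells leads from the bottom-left to the top-right cell by steps to the right and upwards.

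\begin{lemma}\label{lem:board}
For a formula with $s$ leaves, we can construct in $O(s^2)$ time a board of side at most $2s-1$ that is solved by exactly the satisfying assignments.
\end{lemma}

\begin{proof}
A leaf is a board of side $1$. Suppose the two subformulas of a gate have boards of sides $K_1$ and $K_2$.

For a conjunction we use side $K_1+K_2$. We put the first board in the bottom-left corner and the second in the top-right corner. The cell $(K_1+1,K_1)$ is true and all remaining cells are false. A path must cross both boards from corner to corner.

For a disjunction we use side $K_1+K_2+1$. We put the first board in the top-left corner and the second in the bottom-right corner. A remaining cell is true exactly if it lies in the outermost rows or columns. A path must cross one of the two boards, and it can enter only at that board's bottom-left cell and leave only at its top-right cell.

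We compute the sizes first and then fill in a single array.
\end{proof}

\begin{lemma}\label{lem:strings}
For a Formula-Pair instance $(\varphi,A,B)$, we can construct a tape of length $O(|A|s^2)$ and a program of length $O(|B|s^2)$ that have a run if and only if some pair satisfies $\varphi$. The construction takes time linear in these lengths.
\end{lemma}

\begin{proof}
Let the board of $\varphi$ have side $K$, and put $\tau=2K-1$. Give the cell $(x,y)$ the \emph{code} $(x+2y-2,\ x+y-1)\in[2\tau-1]\times[\tau]$. Codes are distinct. A step to the right adds $(1,1)$ to the code, and a step upwards adds $(2,1)$. The only code with second coordinate $1$ is that of $(1,1)$, and the only one with second coordinate $\tau$ is that of $(K,K)$.

Write $e_i$ for the $i$th unit vector. For $a\in A$ and $i\in[2\tau-1]$, let $u_{a,i}=(\alpha,e_i)$ with $\alpha\in\{0,1\}^{\tau}$. We set $\alpha[j]=1$ exactly if $(i,j)$ is not a code, or its cell is labelled false, or its cell holds a literal that $a$ makes false. For $b\in B$ and $j\in[\tau]$, let $w_{b,j}=(e_j,\beta)$ with $\beta\in\{0,1\}^{2\tau-1}$. We set $\beta[i]=1$ exactly if $(i,j)$ is the code of a cell whose literal $b$ makes false. The inner product of $u_{a,i}$ and $w_{b,j}$ is $\alpha[j]+\beta[i]$. It vanishes exactly if $(i,j)$ is the code of a cell that is true under $(a,b)$.

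The tape lists the items of $u_{a,1},\dots,u_{a,2\tau-1}$ for each $a\in A$ in turn. For each $b\in B$ the program has the routine
\[
\chk(w_{b,1})\ \mathsf{OK}\ \chk(w_{b,2})\ \mathsf{OK}\ \cdots\ \mathsf{OK}\ \chk(w_{b,\tau}).
\]
Its first check can succeed only on an item $u_{a,1}$. By Lemma~\ref{lem:runs}, the $j$th check then meets an item $u_{a,i_j}$, where $i_1=1$ and each difference $i_{j+1}-i_j\in\{1,2\}$ can be chosen freely. As $i_j\le2j-1$, all these items belong to the same $a$. All checks succeed exactly if the pairs $(i_j,j)$ are the codes of a path that solves the board under $(a,b)$.
\end{proof}

\paragraph{From strings to a graph.}
Number the tape letters, and separately the program letters, with distinct values in $\{1,\dots,8\}$. Each vertex of $P$ and $Q$ gets a level $\lev\in\{0,8\}$ and an offset $\off\in\{0,\dots,8\}$.

For each position of $X$, the path $P$ has a \emph{letter vertex} of level $0$, whose offset is the number of the letter $x$ at that position. Every letter vertex but the last is followed by \emph{guards} of level $8$. There is one guard of offset $0$. For each program letter $y$ such that $\to$ is forbidden at $(x,y)$, there is also a guard whose offset is the number of $y$. The path $Q$ is built from $Y$ in the same way, with guards for the tape letters at which $\uparrow$ is forbidden. Thus $|P|\le10|X|$ and $|Q|\le10|Y|$.

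All edges of $P$ and $Q$ have weight $24$. For an integer $W\ge32$ we add two \emph{hubs} $\sigma^+$ and $\sigma^-$. We join them to all $p\in P$ and $q\in Q$, with weights
\[
w(\sigma^\pm,p)=W+\lev(p)\pm\off(p),\qquad w(\sigma^\pm,q)=W+\lev(q)\mp\off(q).
\]
These weights lie in $[W-8,W+16]$. The resulting graph $G(X,Y)$ is planar: draw both paths on a line, with one hub above it and one below. Put $\rho=2W+7$. We call $p\in P$ and $q\in Q$ \emph{close} if $d(p,q)\le\rho$, and \emph{far} otherwise.

\begin{lemma}\label{lem:graph}
In $G(X,Y)$ we have $\FD(P,Q)\le\rho$ if a run exists, and $\FD(P,Q)\ge\rho+1$ otherwise. The path $P$ is $\kappa$-straight if $24|P|\le\kappa W$.
\end{lemma}

\begin{proof}
A path from $p\in P$ to $q\in Q$ through both hubs has length at least $4(W-8)\ge2W+16$. On a path through one hub, it does not help to walk along $P$ or $Q$, because this costs at least $24$ and hub weights differ by at most $24$. Therefore
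\[
d(p,q)=2W+\lev(p)+\lev(q)-|\off(p)-\off(q)|.
\]
So two letter vertices are always close, and two guards are always far. A guard and a letter vertex are far exactly if their offsets agree. It follows that a move is permitted exactly if all guards that it passes are close to the letter vertex of the other path. In particular, a run gives a monotone lattice walk through close pairs.

Conversely, take a monotone lattice walk through close pairs. It has no diagonal step out of a (letter, letter) cell, since that would lead to two guards. A diagonal step out of a (guard, letter) cell must lead to a (letter, guard) cell. We replace it by two steps through the (letter, letter) cell in between, and we treat the symmetric case alike. Now a walk in a (guard, letter) cell can only continue horizontally until the next letter vertex, and likewise a walk in a (letter, guard) cell can only continue vertically. So the walk is a sequence of permitted moves. As distances are integers, the first claim follows.

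A path between two vertices of $P$ that leaves $P$ uses two hub edges, so it has length at least $2(W-8)\ge W$. Every subpath of $P$ has length at most $24|P|$. This proves the second claim.
\end{proof}

\begin{corollary}\label{cor:params}
Let $\kappa\ge1$ and $\eps\le0.01$ satisfy $\kappa/\eps\ge960|X|$, and set $W=\lfloor1/(3\eps)\rfloor$. Then $P$ is $\kappa$-straight, and a $(1+\eps)$-approximation of $\FD(P,Q)$ decides whether a run exists.
\end{corollary}

\begin{proof}
We have $W\ge33$ and $W\ge1/(4\eps)$, so $24|P|\le240|X|\le\kappa W$. Moreover $\eps\rho\le2/3+0.07<1$, so $(1+\eps)\rho<\rho+1$.
\end{proof}

\begin{theorem}\label{thm:lowerplanar}
Assume the Formula-Pair Hypothesis, and let $0<\delta<1$ and $C\ge1$. No algorithm computes a $(1+\eps)$-approximation of $\FD(P,Q)$, for a $\kappa$-straight path $P$ and a path $Q$ in a planar graph, in time
\[
O\!\left((\kappa/\eps)^{1-\delta}(N+m)^{1+o(1)}+(\kappa/\eps)^C\right).
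\]
This holds even if we fix $\kappa=1$, and even if we instead fix $\eps=0.01$.
\end{theorem}

\begin{proof}
Let $|A|=|B|=\nu$. Split $A$ into $O(\nu/g)$ groups of size at most $g=\lceil\nu^{1/C}\rceil$. For each group, apply Lemma~\ref{lem:strings} to the group and $B$. Then apply Corollary~\ref{cor:params}, choosing the free parameter so that $\kappa/\eps=960|X|=O(gs^2)$. The graph has $O(\nu s^2)$ vertices and weights $O(N)$. The assumed algorithm decides each group in $g^{1-\delta}\nu^{1+o(1)}s^{O(1)}$ time. In total this is $\nu^{2-\delta/C+o(1)}s^{O(1)}$, which contradicts the hypothesis.
\end{proof}

If we take $W=24(|P|+|Q|)$ in Lemma~\ref{lem:graph}, then $P$ and, by symmetry, $Q$ are shortest paths. So approximation is necessary even in the most restricted case.

\begin{corollary}
Assume the Formula-Pair Hypothesis. For no $\delta>0$ can the exact distance $\FD(P,Q)$ between two disjoint shortest paths in a planar graph be computed in $O(N^{2-\delta})$ time.
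\end{corollary}

\section{Hardness in general graphs}\label{sec:general}

The instances of Section~\ref{sec:lower} have $M=\Theta(m)$, so they leave room for Theorem~\ref{thm:planar} to extend to all graphs. We now give instances in which $G$ is much larger than $P$ and $Q$ and the factor $\kappa/\eps$ still multiplies $M$. We use the standard encoding of cycles as distances in a layered graph (see, e.g.,~\cite{DJVW}).

\begin{theorem}\label{thm:lowergeneral}
Assume the Cycle Hypothesis, and let $0<\delta<1$ and $C\ge1$. No algorithm computes a $(1+\eps)$-approximation of $\FD(P,Q)$, for a $\kappa$-straight path $P$ and a path $Q$ in a general graph, in time
\[
O\!\left((\kappa/\eps)^{1-\delta}M^{1+o(1)}+\big(\kappa(n+m)/\eps\big)^C\right).
\]
This holds even if we fix $\kappa=1$.
\end{theorem}

\begin{proof}
Fix $\ell$, and take a directed graph with $M$ edges and no isolated vertices. By colour coding~\cite{AYZ}, it suffices to detect an $\ell$-cycle in $O(\log M)$ graphs whose vertices form layers $V_0,\dots,V_{\ell-1}$ and whose edges lead from each layer to the cyclically next one. Redirect the edges that enter $v\in V_0$ to a new copy $v'$. Forget the directions, and call the resulting unit-weight graph $\Gamma$. Then $d_\Gamma(v,x')\ge\ell$ for all $v,x\in V_0$, and $d_\Gamma(v,v')=\ell$ exactly if $v$ lies on an $\ell$-cycle.

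Split $V_0$ into $O(M/g)$ groups of size at most $g=\lceil M^{1/(2C)}\rceil$, and fix one group. For each $v$ in it, let $\beta_v$ be a distinct name of $O(\log M)$ bits, with complement $\bar\beta_v$. Put $u_v=(\beta_v,\bar\beta_v,1)$ and $w_v=(\bar\beta_v,\beta_v,1)$. The tape lists all items $\itm(u_v)$, and the program has one routine $\chk(w_v)$ for each $v$. By the proof of Lemma~\ref{lem:runs}, $\chk(w_x)$ reaches the last coordinate of $\itm(u_v)$ exactly if $x=v$, and there it gets stuck.

Build $G(X,Y)$ as in Corollary~\ref{cor:params}, with $\kappa=1$ and $1/\eps=960|X|$. For large $M$ we have $W\ge2\ell+20$. Let $a_v\in P$ be the guard for the program letter $1$ that follows the last bit of $\itm(u_v)$. Let $b_v\in Q$ be the letter vertex of the last bit of $\chk(w_v)$. We add $\Gamma$ to the graph. For each $v$ in the group, we add an edge $a_vv$ of weight $W$ and an edge $b_vv'$ of weight $W+7-\ell$. We discard any part of $\Gamma$ that remains disconnected.

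Call an edge \emph{long} if it has exactly one endpoint in $P\cup Q$. Long edges have weight at least $W-\ell-8$. Two of them have total weight at least $W$, so $P$ is still a shortest path. Four of them have total weight more than $\rho$. Hence a path of length at most $\rho$ from $P$ to $Q$ uses exactly two long edges. Either it passes through one hub, as before, or it passes through $\Gamma$ from some $a_v$ to some $b_x$. The latter passage has length at least $\rho+d_\Gamma(v,x')-\ell$. So the only new close pairs are the pairs $(a_v,b_x)$ with $d_\Gamma(v,x')=\ell$.

Such a pair permits the move $\to$ at the last coordinates of $\itm(u_v)$ and $\chk(w_x)$, and changes nothing else. The proof of Lemma~\ref{lem:graph} applies with these additional moves. Thus $\FD(P,Q)\le\rho$ exactly if some vertex of the group lies on an $\ell$-cycle.

Since $n$, $m$ and $1/\eps$ are $O(g\log M)$, the assumed algorithm decides each group in $g^{1-\delta}M^{1+o(1)}$ time. In total this is $M^{2-\delta/(2C)+o(1)}$. The saving in the exponent does not depend on $\ell$, which contradicts the hypothesis.
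\end{proof}

For algorithms that see the graph only through an oracle, the same construction needs no hypothesis.

\begin{theorem}\label{thm:oracle}
Let $\kappa\ge1$ and $\eps\le0.01$ satisfy $\kappa/\eps\ge10^4$. Consider a bounded-error randomised algorithm that computes a $(1+\eps)$-approximation of $\FD(P,Q)$ for $\kappa$-straight paths $P$, and that accesses $G$ only through exact distance queries. It needs $\Omega(\kappa m/\eps)$ queries in the worst case.
\end{theorem}

\begin{proof}
Use the vector $(1)$ of dimension one for $g$ items and for $g'$ routines of one check each. We take $g=\Theta(\kappa/\eps)$ as large as Corollary~\ref{cor:params} allows, and $m=\Theta(g')$. There is no run. Define $a_v$ for each item and $b_x$ for each check as in the previous proof.

Adding a single edge $a_vb_x$ of weight $\rho$ creates a run. All distances in $G(X,Y)$ are at most $2W+16$, while a path that contains the new edge and any other edge has length at least $\rho+24$. So only the distance $d(a_v,b_x)$ changes. The algorithm must therefore distinguish the original graph from $gg'$ graphs, each of which differs from it in the answer to a single query, a different one for each graph. This takes $\Omega(gg')$ queries.
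\end{proof}

\section{Concluding remarks}

Under the two hypotheses, we have determined the cost of $(1+\eps)$-approximating the strong discrete \frechet{} distance to a $\kappa$-straight path, up to subpolynomial factors. It is $\frac\kappa\eps(|G|+|Q|)$ in general graphs and $|G|+\frac\kappa\eps|Q|$ in planar graphs. Our lower bounds cover $\eps\le0.01$ and the strong distance only. We do not know whether the weak distance admits a better dependence on $\kappa/\eps$. We also leave open whether the logarithmic factors in Theorem~\ref{thm:planar} can be removed when $Q$ is much smaller than $G$.

\appendix
\section{A $(1+\eps)$-approximation for $c$-packed walks}\label{app:packed}

View every edge as a segment whose length is its weight. A walk $P$ is \emph{$c$-packed}, for $c\ge1$, if its length inside any ball of radius $r$, counted with multiplicity, is at most $cr$. Such a walk traverses each edge at most $c$ times, so $n=O(cM)$. The definition of blocks and Lemma~\ref{lem:table} do not use straightness, and they apply to walks unchanged.

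\begin{theorem}
Let $P$ be a $c$-packed walk and $Q$ any walk in any graph $G$. A $(1+\eps)$-approximation of the strong or weak discrete \frechet{} distance between $P$ and $Q$ can be computed in $O(c\,(\eps^{-1}+\log\log N)(M+N\log N+m))$ time.
\end{theorem}

\begin{proof}
Let $\mu\le\rho$. To each block but the last, assign the stretch of $P$ of length $\mu$ that begins at its first vertex. These stretches do not overlap as parts of the walk, and each contains all vertices of its block. If a block is within $\rho$ of a vertex $v$, then its stretch lies in the ball of radius $\rho+\mu$ around $v$. So $O(c\rho/\mu)$ blocks are within $\rho$ of $v$.

We run Dijkstra's algorithm from each block in turn, with Fibonacci heaps, and ignore tentative distances above $\rho$. Every vertex is reached $O(c\rho/\mu)$ times, and it collects its nearby blocks in sorted order. This gives the exact table and its value in $O((c\rho/\mu)(M+N\log N+m))$ time.

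With $\mu=\rho$, the test either fails and shows $D>\rho$, or succeeds and shows $D\le2\rho$. If it succeeds for $\rho=1/4$, then the integer $D$ is $0$. It succeeds whenever $\rho$ is at least the total edge weight. A binary search over the $O(\log N)$ powers of two in between finds, with $O(\log\log N)$ tests, an $L$ such that the test fails for $L$ and succeeds for $2L$. Then $L<D\le4L$. The exact table for $\rho=4L$ and $\mu=\eps L$ gives the approximation, by Lemma~\ref{lem:table}.
\end{proof}

\end{document}
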